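# Controllability in arbitrary time of coupled Schrödinger equations on flat tori by a reduced number of forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study systems of $n$ Schrödinger equations on a flat torus of any dimension, coupled by a space-dependent matrix potential and driven by any number of localized forces. We give a necessary and sufficient condition for exact controllability: the Fattorini–Hautus test must hold for the system and for its averages over subtori. In particular, controllability does not depend on the control time. We deduce that a cascade system with couplings of constant sign, on a torus or in a box, is controllable in any time by one force, for arbitrary and possibly disjoint control and coupling regions. This removes the geometric, periodicity and large-time assumptions of earlier results. We also show that one force suffices for an open dense set of potentials. The main tool is the computation of the high-frequency limits of the observability Gramian.

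**Mathematics Subject Classification.** 93B05, 93B07, 35Q41.

**Keywords.** Controllability, observability, Schrödinger systems, Fattorini–Hautus test, limit operators.

## 1. Introduction and main results

Let $T>0$, let $\Gamma$ be a lattice of $\mathbb R^N$, and set $\mathbb T:=\mathbb R^N/\Gamma$. No rationality assumption is made on $\Gamma$. We consider the control system

$$
\begin{cases}
i\partial_ty+D\Delta y=V(x)y+B(x)u&\text{in }\mathbb T\times(0,T),\\
y(\cdot,0)=y^0&\text{in }\mathbb T,
\end{cases}
\tag{1.1}
$$

where $D=\operatorname{diag}(\delta_1,\dots,\delta_n)$ is real and invertible, $V:\mathbb T\to\mathbb C^{n\times n}$ and $B:\mathbb T\to\mathbb C^{n\times m}$. The matrix $V$ need not be Hermitian. We assume that $V$ and $B$ are *Riemann integrable*, that is, bounded and continuous at almost every point. Characteristic functions of balls or boxes are thus allowed.

For $y^0\in\mathcal H:=L^2(\mathbb T)^n$ and $u\in L^2(\mathbb T\times(0,T))^m$, System (1.1) has a unique solution in $\mathcal C([0,T];\mathcal H)$. It is *exactly controllable at time $T$* if, for all $y^0,y^1\in\mathcal H$, some control $u$ gives $y(T)=y^1$.

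For one equation with a real potential, controllability holds from every nonempty open set and in any time. This is due to Jaffard [13] and Komornik [15] for $V=0$. Potentials were treated by Burq and Zworski [10] and by Bourgain, Burq and Zworski [8] in dimension two, and by Anantharaman and Macià [4] in higher dimension. See [9, 16, 17] for recent developments. The geometric control condition of [7] plays no role in these results.

Much less is known with fewer forces than equations. The model problem is

$$
i\partial_ty_1+\Delta y_1=\mathbf 1_\omega u,\qquad i\partial_ty_2+\Delta y_2=\mathbf 1_{\mathcal O}\,y_1,
\tag{1.2}
$$

where the open sets $\omega$ and $\mathcal O$ may be disjoint. Rosier and de Teresa [22] proved its controllability in a sufficiently large time when the free group is periodic in time, which is an arithmetic condition on $\Gamma$. Alabau-Boussouira and Léautaud [3] and Alabau-Boussouira [1, 2] obtained results in arbitrary time from the wave equation. They need the control and coupling regions to satisfy the geometric control condition, although, as observed in [1, Rem. 4.25], it is unnecessary for one equation in a rectangle. Other results on Schrödinger systems can be found in [19, 20], and the related problem of observing the real part of a solution is studied in [24]. For wave systems, a necessary and sufficient condition was given by Cui, Laurent and Wang [11].

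These works leave open whether (1.2) is controllable for all $\omega$, $\mathcal O$, $\Gamma$ and $T$ and, more generally, which systems (1.1) are controllable. We answer both questions.

Let $L:=\{k\in\mathbb R^N:k\cdot\Gamma\subseteq2\pi\mathbb Z\}$ be the lattice of frequencies. For a subgroup $\Lambda$ of $L$, denote by $E_\Lambda$ its real span and by $\pi_\Lambda$ the orthogonal projection onto $E_\Lambda$. We say that $\Lambda$ is *primitive* if $\Lambda=L\cap E_\Lambda$. An *admissible pair* $(\Lambda,\theta)$ consists of a primitive subgroup $\Lambda$ and a vector

$$
\theta\in\Theta_\Lambda:=\overline{\pi_\Lambda(L)}.
$$

Its *rank* is $\dim E_\Lambda$. Let $\mathcal H_\Lambda\subseteq\mathcal H$ be the space of functions whose frequencies lie in $\Lambda$, and let $P_\delta$ be the orthogonal projection onto $\ker(D-\delta)$. For a bounded $n\times n$ matrix function $F$, set $F_L:=F$ and

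$$
F_\Lambda(x):=\sum_{\delta\in\sigma(D)}\ \sum_{k\in\Lambda}P_\delta\widehat F(k)P_\delta\,e^{ik\cdot x}\qquad\text{if }\Lambda\ne L.
\tag{1.3}
$$

Finally, with $W:=V^*$ and $b:=BB^*$, define on $\mathcal H_\Lambda$ the operator

$$
H_{\Lambda,\theta}:=D\,|-i\nabla+\theta|^2+W_\Lambda,
$$

with domain $\mathcal H_\Lambda\cap H^2(\mathbb T)^n$. Our main result is the following characterization.

**Theorem 1.1.** *The following assertions are equivalent.*

1. *System (1.1) is exactly controllable at some time $T>0$.*
2. *System (1.1) is exactly controllable at every time $T>0$.*
3. *Every admissible pair $(\Lambda,\theta)$ satisfies*
$$
\big(\lambda\in\mathbb C,\quad H_{\Lambda,\theta}\varphi=\lambda\varphi,\quad b_\Lambda\varphi=0\big)\ \Longrightarrow\ \varphi=0.
\tag{1.4}
$$

For $\Lambda=L$, Condition (1.4) is the usual Fattorini–Hautus test. For $\Lambda=\{0\}$, it is Kalman's rank condition for the mean values of the coefficients. The tests of intermediate rank are also needed, see Theorem 1.4.

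Our first application contains System (1.2). Let $e_1:=(1,0,\dots,0)^{\top}$.

**Theorem 1.2.** *Let $\Omega$ be a flat torus, or a box $\prod_{j=1}^N(0,a_j)$ with the Dirichlet or the Neumann boundary condition. Let $\omega\subseteq\Omega$ be open and nonempty. Assume that $V$ is Riemann integrable and lower triangular, that its diagonal entries are equal to the same real function, and that each entry $q_j:=V_{j+1,j}$ is real and satisfies*

$$
(q_j\geqslant0\ \text{in }\Omega\quad\text{or}\quad q_j\leqslant0\ \text{in }\Omega)\qquad\text{and}\qquad\int_\Omega q_j\neq0.
$$

*Then the system $i\partial_ty+\Delta y=Vy+\mathbf 1_\omega e_1u$ is exactly controllable in $L^2(\Omega)^n$ at every time $T>0$.*

*Moreover, there is $\eta>0$, independent of $T$, such that the same holds for every Riemann integrable potential $V'$ with $\|V'-V\|_\infty<\eta$.*

On tori and boxes, this improves the earlier results in three respects.

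1. In comparison with [22], the time, the lattice and the number of equations are arbitrary, and a diagonal potential is allowed.
2. In comparison with [1, 2, 3], no geometric condition is imposed on $\omega$ or on the supports of the $q_j$.
3. The couplings may be discontinuous, and the entries below the subdiagonal are arbitrary. The last assertion also covers a small reverse coupling, as considered in [3].

Without any structure, one force is still enough for most potentials.

**Theorem 1.3.** *Let $\omega\subseteq\mathbb T$ be a ball and $B=\mathbf 1_\omega B_0$, where $B_0\in\mathbb C^n$ satisfies $P_\delta B_0\ne0$ for all $\delta\in\sigma(D)$. Let $\mathcal V$ be the space of all continuous potentials, or that of all continuous Hermitian potentials, with the uniform norm. The set of $V\in\mathcal V$ for which System (1.1) is exactly controllable at every time is open and dense in $\mathcal V$.*

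The assumption on $B_0$ is necessary, by (1.4) with $\Lambda=\{0\}$. Our last result shows that the sign condition in Theorem 1.2 cannot be dropped, and that without it the answer may depend on the arithmetic of the lattice.

**Theorem 1.4.** *For $\alpha\in\mathbb R$, let $\mathbb T_\alpha$ be the two-dimensional torus with frequency lattice $\mathbb Z(1,0)+\mathbb Z(\alpha,1)$, and let $\omega:=\{x:x_1\in(-\frac12,\frac12)+2\pi\mathbb Z\}$. There is a smooth real $2\pi$-periodic function $q$ such that the system*

$$
i\partial_ty_1+\Delta y_1=\mathbf 1_\omega u,\qquad i\partial_ty_2+\Delta y_2=q(x_1)y_1\qquad\text{in }\mathbb T_\alpha\times(0,T)
$$

*is exactly controllable at every time if $\alpha=0$, and at no time if $\alpha$ is irrational. In both cases, (1.4) holds for $\Lambda=L$ and for $\Lambda=\{0\}$.*

**Remark 1.5.** Averaging over subtori and induction on their dimension are central in the scalar result of [4]. We implement them without semiclassical measures, by viewing the Gramian as an infinite matrix indexed by $L$. Passing to limits of translates of such a matrix, and localizing its lower bound, are ideas from the theory of limit operators [18, 21]. The statements that we need are proved below.

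Section 2 contains preliminary results, and Section 3 the high-frequency analysis. Theorems 1.1 to 1.4 are proved in Sections 4 to 7. Section 8 lists some remaining questions.

## 2. Preliminary results

### 2.1. Averages and unique continuation

We normalize the measure of $\mathbb T$ to be $1$. Let $K_\Lambda:=\{z\in\mathbb T:e^{ik\cdot z}=1\text{ for all }k\in\Lambda\}$, with its Haar probability measure. For a scalar function $f$, we write

$$
f_\Lambda(x):=\sum_{k\in\Lambda}\widehat f(k)e^{ik\cdot x}=\int_{K_\Lambda}f(x+z)\,dz.
$$

Taking the block-diagonal part of a matrix preserves positivity and does not increase the operator norm. Hence, almost everywhere,

$$
F\geqslant0\ \Rightarrow\ F_\Lambda\geqslant0,\qquad |F|\leqslant h\ \Rightarrow\ |F_\Lambda|\leqslant h_\Lambda.
\tag{2.1}
$$

Moreover, if $f\geqslant0$ and $f\geqslant c>0$ on an open set, then $f_\Lambda>0$ on that set.

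We will use the classical unique continuation theorem for systems with scalar principal part [5]: *if $\psi\in H^2_{\rm loc}(\mathbb R^N)^n$ satisfies $|\Delta\psi|\leqslant C|\psi|$ and vanishes on a nonempty open set, then $\psi=0$.* Applied to $\psi=e^{i\theta\cdot x}\varphi$, it shows that a solution of $H_{\Lambda,\theta}\varphi=\lambda\varphi$ is zero as soon as all its components vanish on a nonempty open set.

### 2.2. Duality

For an admissible pair, set $U_{\Lambda,\theta}(t):=e^{-itH_{\Lambda,\theta}}$ and define on $\mathcal H_\Lambda$ the Gramian

$$
G_{\Lambda,\theta}=G_{\Lambda,\theta}(T):=\int_0^TU_{\Lambda,\theta}(t)^*\,b_\Lambda\,U_{\Lambda,\theta}(t)\,dt.
$$

Operator integrals are understood in the strong sense. The definition makes sense for any bounded matrix functions $W$ and $b$ with $b$ Hermitian. We write $G_{\Lambda,\theta}[W,b]$ when the coefficients vary.

The adjoint of the map $u\mapsto y(T)$, for $y^0=0$, is $\varphi\mapsto iB^*U_{L,0}(\cdot-T)\varphi$. Since $U_{L,0}(-T)$ is invertible, the closed range theorem gives the usual criterion (see [23, Sect. 11.2]).

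**Proposition 2.1.** *System (1.1) is exactly controllable at time $T$ if and only if $G_{L,0}(T)\geqslant c$ for some $c>0$.*

We record three properties of the Gramians. First, by (2.1) and Duhamel's formula, if all coefficients are bounded by $M$, then

$$
\|G_{\Lambda,\theta}[W,b]-G_{\Lambda,\theta}[W',b']\|\leqslant C_{M,T}\big(\|W-W'\|_\infty+\|b-b'\|_\infty\big),
\tag{2.2}
$$

uniformly in $(\Lambda,\theta)$. Second,

$$
e^{-ik\cdot x}\,G_{\Lambda,\theta}\,e^{ik\cdot x}=G_{\Lambda,\theta+k}\qquad\text{for }k\in\Lambda.
\tag{2.3}
$$

Third, the expressions $D|-i\nabla+\theta|^2+W_\Lambda$ and $b_\Lambda$ also act on the whole space $\mathcal H$. Let $\mathbf G_{\Lambda,\theta}$ be the corresponding Gramian on $\mathcal H$.

**Lemma 2.2.** *The operator $\mathbf G_{\Lambda,\theta}$ coincides with $G_{\Lambda,\theta}$ on $\mathcal H_\Lambda$. It is unitarily equivalent to a direct sum of operators $G_{\Lambda,\theta'}$ with $\theta'\in\Theta_\Lambda$.*

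*Proof.* We may assume $\Lambda\neq L$. The space $\mathcal H$ is the orthogonal sum of the invariant spaces $e^{ik\cdot x}\mathcal H_\Lambda$, where $k$ runs over representatives of $L/\Lambda$. After conjugation by $e^{ik\cdot x}$, the generator on such a space becomes

$$
H_{\Lambda,\theta+\pi_\Lambda k}+|k-\pi_\Lambda k|^2D.
$$

By (1.3), the real diagonal matrix $D$ commutes with the first term and with $b_\Lambda$. The second term therefore does not change the Gramian. Finally, $\theta+\pi_\Lambda k$ belongs to the group $\Theta_\Lambda$. ∎

## 3. The Gramian at high frequencies

In this section $T>0$ is fixed, and $W$, $b$ are bounded matrix functions with $b$ Hermitian.

### 3.1. Limits of admissible pairs

**Definition 3.1.** A sequence of admissible pairs $(\Lambda_j,\theta_j)$ *converges* to the admissible pair $(\Lambda,\theta)$ if:

* $\Lambda\subseteq\Lambda_j$ for large $j$, and $\pi_\Lambda\theta_j\to\theta$;
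* for each $\ell\in L\setminus\Lambda$, either $\ell\notin\Lambda_j$ for all large $j$, or $|\ell\cdot\theta_j|\to\infty$.

**Lemma 3.2.**

1. *Every sequence of admissible pairs of rank $r$ has a convergent subsequence. If the $\Lambda_j$ are pairwise distinct, or if $|\theta_j|\to\infty$, the limit has rank less than $r$.*
2. *Every admissible pair is the limit of a sequence $(L,k_j)$ with $k_j\in L$.*

*Proof.* 1. By a diagonal extraction, we may assume that, for each $\ell\in L$, the sequence $\mathbf 1_{\Lambda_j}(\ell)$ is eventually constant and $\ell\cdot\theta_j$ converges in $[-\infty,+\infty]$. Set

$$
\Lambda:=\{\ell\in L:\ \ell\in\Lambda_j\text{ for large }j,\ \text{ and }(\ell\cdot\theta_j)_j\text{ is bounded}\}.
$$

This is a subgroup. It contains $\ell\in L$ whenever it contains a nonzero multiple of $\ell$, so it is primitive. Being finitely generated, it lies in $\Lambda_j$ for large $j$. The vectors $\pi_\Lambda\theta_j$ then belong to $\Theta_\Lambda$ and converge to some $\theta\in\Theta_\Lambda$. This proves convergence.

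If $\Lambda$ has rank $r$, primitivity gives $\Lambda_j=\Lambda$ for large $j$, and then $\theta_j\to\theta$. This proves the second claim.

2. We may assume $\Lambda\ne L$. Let $\mathbb K$ be the closure of the image of $E_\Lambda^\perp$ in $\mathbb R^N/L$. It is a compact group. It contains the class of $\theta$, because $\pi_\Lambda k-k\in E_\Lambda^\perp$ for all $k\in L$. By compactness, there is $\rho_j>0$ such that every point of $\mathbb K$ is at distance less than $1/j$ from the image of $\{\zeta\in E_\Lambda^\perp:|\zeta|\leqslant\rho_j\}$.

Since $\Lambda$ is primitive and $L$ is countable, we can choose $\xi\in E_\Lambda^\perp$ with $\ell\cdot\xi\neq0$ for all $\ell\in L\setminus\Lambda$. Set $t_j:=j(1+\rho_j)$. The class of $\theta+t_j\xi$ lies in $\mathbb K$, so there are $k_j\in L$ and $\zeta_j\in E_\Lambda^\perp$ with

$$
|\zeta_j|\leqslant\rho_j,\qquad|\theta+t_j\xi-\zeta_j-k_j|<1/j.
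$$

Then $\pi_\Lambda k_j\to\theta$. For $\ell\in L\setminus\Lambda$, we have $|\ell\cdot k_j|\geqslant t_j|\ell\cdot\xi|-|\ell|(|\theta|+\rho_j+1)\to\infty$. ∎

**Proposition 3.3.** *If $(\Lambda_j,\theta_j)$ converges to $(\Lambda,\theta)$, then $\mathbf G_{\Lambda_j,\theta_j}\to\mathbf G_{\Lambda,\theta}$ in the weak operator topology.*

*Proof.* Set $A_j:=D|-i\nabla+\theta_j|^2$ and

$$
W_j(t):=e^{itA_j}W_{\Lambda_j}e^{-itA_j},\qquad b_j(t):=e^{itA_j}b_{\Lambda_j}e^{-itA_j},\qquad Z_j(t):=e^{itA_j}e^{-it(A_j+W_{\Lambda_j})}.
$$

The index $\infty$ refers to $(\Lambda,\theta)$. These operators are uniformly bounded on $[0,T]$, and

$$
Z_j(t)v=v-i\int_0^tW_j(s)Z_j(s)v\,ds,\qquad
\langle\mathbf G_{\Lambda_j,\theta_j}v,w\rangle=\int_0^T\langle b_j(t)Z_j(t)v,Z_j(t)w\rangle\,dt.
\tag{3.1}
$$

**Step 1.** We prove that, for every $f\in\mathcal C([0,T];\mathcal H)$,

$$
\sup_{0\leqslant t\leqslant T}\Big\|\int_0^t\big(W_j(s)-W_\infty(s)\big)f(s)\,ds\Big\|\longrightarrow0.
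\tag{3.2}
$$

In the orthonormal basis $(e^{ik\cdot x}e_a)_{k\in L,\,1\leqslant a\leqslant n}$, the entry of $W_j(s)$ with indices $(k,a)$, $(k',a')$ is

$$
e^{is\tau_j}\,\widehat{W_{\Lambda_j}}(k-k')_{aa'},\qquad\tau_j:=\delta_a|k+\theta_j|^2-\delta_{a'}|k'+\theta_j|^2.
$$

If $\Lambda=L$, then $\Lambda_j=L$ for large $j$ and $\theta_j\to\theta$, so every entry converges uniformly in $s$. If $\Lambda\neq L$, there are three cases.

* *$\delta_a=\delta_{a'}$ and $k-k'\in\Lambda$.* Here $\tau_j=\delta_a\big(|k|^2-|k'|^2+2(k-k')\cdot\theta_j\big)$, and the entry converges uniformly to that of $W_\infty(s)$.
* *$\delta_a=\delta_{a'}$ and $k-k'\notin\Lambda$.* Either the entry is zero for large $j$, or $|\tau_j|\to\infty$.
* *$\delta_a\neq\delta_{a'}$.* The entry is zero when $\Lambda_j\ne L$. If $\Lambda_j=L$ for infinitely many $j$, then $|\theta_j|\to\infty$ by Definition 3.1, and so $|\tau_j|\to\infty$.

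In the last two cases the entry of $W_\infty$ vanishes, and $|\int_0^te^{is\tau}ds|\leqslant2/|\tau|$.

Thus each entry of $\int_0^t(W_j-W_\infty)\,ds$ tends to zero, uniformly in $t$. It is bounded by $2T|\widehat W(k-k')|$, which is square summable in $k$. This gives (3.2) when $f$ is constant and equal to a basis vector. By linearity and uniform boundedness, (3.2) extends to all constant functions, then to step functions, and then to continuous functions. The same proof applies to $b_j-b_\infty$.

**Step 2.** By (3.1),

$$
(Z_j-Z_\infty)(t)v=-i\int_0^tW_j(Z_j-Z_\infty)v\,ds-i\int_0^t(W_j-W_\infty)Z_\infty v\,ds.
$$

Step 1 and Gronwall's lemma give $Z_jv\to Z_\infty v$ uniformly on $[0,T]$. It remains to see that $\int_0^T\langle(b_j-b_\infty)Z_\infty v,Z_\infty w\rangle\,dt\to0$. This follows from Step 1 for $b_j-b_\infty$, after approximating $Z_\infty w$ uniformly by step functions. ∎

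### 3.2. Localization in frequency

Fix a basis of $L$. For an integer $R\geqslant1$, let $Q_R\subseteq L$ be the set of points whose coordinates lie in $\{0,\dots,R-1\}$. For $S\subseteq L$, let $\Pi_S$ be the projection onto the frequencies in $S$. For a bounded operator $G$ on $\mathcal H_\Lambda$, set

$$
\mathcal M_RG:=R^{-N}\sum_{z\in L}\Pi_{z+Q_R}\,G\,\Pi_{z+Q_R}.
$$

Since

$$
R^{-N}\sum_{z\in L}\|\Pi_{z+Q_R}v\|^2=\|v\|^2,
\tag{3.3}
$$

the Cauchy–Schwarz inequality gives $\|\mathcal M_RG\|\leqslant\|G\|$.

We say that $(W,b)$ is *localizable* if $\|G_{\Lambda,\theta}-\mathcal M_RG_{\Lambda,\theta}\|\to0$ as $R\to\infty$, uniformly over all admissible pairs. This property is preserved when the Gramians converge in norm, uniformly in $(\Lambda,\theta)$.

**Lemma 3.4.** *If $W$ and $b$ are continuous, then $(W,b)$ is localizable.*

*Proof.* By (2.2), we may assume that $W$ and $b$ are trigonometric polynomials. Iterating the first identity of (3.1) expresses $Z(t)$ as a series whose $p$-th term has norm at most $(T\|W\|_\infty)^p/p!$. This term shifts frequencies only by sums of $p$ frequencies of $W$.

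Let $\varepsilon>0$. Truncating the series gives a finite set $S\subseteq L$, independent of $(\Lambda,\theta)$, and an operator $G'$ such that $\|G_{\Lambda,\theta}-G'\|\leqslant\varepsilon$ and the $(k,k')$ block of $G'$ vanishes unless $k-k'\in S$. Write $G'=\sum_{\ell\in S}G'_\ell$, where $G'_\ell$ keeps the blocks with $k-k'=\ell$. Then $\|G'_\ell\|\leqslant\|G'\|$ and

$$
\mathcal M_RG'=\sum_{\ell\in S}\frac{\#\big(Q_R\cap(Q_R+\ell)\big)}{R^N}\,G'_\ell.
$$

Each coefficient tends to $1$, and $\|G'\|$ is bounded uniformly in $(\Lambda,\theta)$. The lemma follows. ∎

The next proposition transfers bounds from lower ranks to the next one.

**Proposition 3.5.** *Let $(W,b)$ be localizable and $0\leqslant r\leqslant N$. Assume that $c_1\leqslant G_{\Lambda,\theta}\leqslant c_2$ for all admissible pairs of rank less than $r$. For every $\varepsilon>0$, there are $\rho>0$ and a finite set $\mathcal F$ of primitive subgroups with the following property. If $(\Lambda,\theta)$ has rank $r$ and $v\in\mathcal H_\Lambda$, then*

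$$
(c_1-\varepsilon)\|v\|^2\leqslant\langle G_{\Lambda,\theta}v,v\rangle\leqslant(c_2+\varepsilon)\|v\|^2,
\tag{3.4}
$$

*provided that $\Lambda\notin\mathcal F$, or that $\widehat v(k)=0$ whenever $|k+\theta|\leqslant\rho$.*

*Proof.* Fix $R$ such that $\|G_{\Lambda,\theta}-\mathcal M_RG_{\Lambda,\theta}\|\leqslant\varepsilon/2$ for all pairs, and let $S:=Q_R-Q_R$. Call a pair $(\Lambda,\theta)$ of rank $r$ *exceptional* if some unit vector $w\in\mathcal H_\Lambda$ with frequencies in $S$ satisfies

$$
\langle G_{\Lambda,\theta}w,w\rangle\notin[c_1-\varepsilon/2,\ c_2+\varepsilon/2].
$$

We claim that exceptional pairs involve only finitely many $\Lambda$ and a bounded set of $\theta$. Otherwise, Lemma 3.2 provides exceptional pairs $(\Lambda_j,\theta_j)$ converging to a pair $(\Lambda,\theta)$ of rank less than $r$. The associated vectors $w_j$ lie in a fixed finite-dimensional space, so we may assume that they converge to a unit vector $w$. By Proposition 3.3 and Lemma 2.2,

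$$
\langle G_{\Lambda_j,\theta_j}w_j,w_j\rangle\longrightarrow\langle\mathbf G_{\Lambda,\theta}w,w\rangle\in[c_1,c_2],
$$

which is a contradiction. We can therefore choose $\mathcal F$ and $\rho$ so that every exceptional pair satisfies $\Lambda\in\mathcal F$ and $|\theta|\leqslant\rho$.

Let $v$ be as in the statement and set $v_z:=\Pi_{z+Q_R}v$. If $v_z\ne0$, choose $k$ with $\widehat{v_z}(k)\neq0$. The pair $(\Lambda,\theta+k)$ is not exceptional, and $e^{-ik\cdot x}v_z$ has its frequencies in $S$. By (2.3),

$$
(c_1-\varepsilon/2)\|v_z\|^2\leqslant\langle G_{\Lambda,\theta}v_z,v_z\rangle\leqslant(c_2+\varepsilon/2)\|v_z\|^2.
$$

Summing over $z$, and using (3.3) and the choice of $R$, we obtain (3.4). ∎

### 3.3. Discontinuous coefficients

The upper bound in Proposition 3.5 prevents free solutions from concentrating near the discontinuities. The following lemma is a version, uniform over admissible pairs, of the absolute continuity results of [4, 6]. For a scalar function $h\geqslant0$, let $\mathcal N_r(h)$ be the supremum of $\|G_{\Lambda,\theta}[0,hI]\|$ over all pairs of rank at most $r$, and set $\mathcal N_{-1}(h):=0$.

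**Lemma 3.6.** *Let $(h_\nu)$ be a nonincreasing sequence of nonnegative continuous functions with $\int_{\mathbb T}h_\nu\to0$. Then $\mathcal N_N(h_\nu)\to0$.*

*Proof.* We show by induction on $r$ that $\mathcal N_r(h_\nu)\to0$. Let $\varepsilon>0$ and choose $\nu_0$ with $\mathcal N_{r-1}(h_{\nu_0})\leqslant\varepsilon$. By Lemma 3.4, Proposition 3.5 applies to $(0,h_{\nu_0}I)$ with $c_1=0$ and $c_2=\varepsilon$, and gives a radius $\rho$. Let $p$ be the largest number of points of $L$ in a closed ball of radius $\rho$.

Let $(\Lambda,\theta)$ have rank $r$, let $\nu\geqslant\nu_0$, and set $G:=G_{\Lambda,\theta}[0,h_\nu I]$. Write $v=v'+v''$, where $v'$ contains the frequencies with $|k+\theta|\leqslant\rho$. Since $h_\nu\leqslant h_{\nu_0}$, we have $\langle Gv'',v''\rangle\leqslant2\varepsilon\|v''\|^2$. The free evolution of $v'$ is bounded pointwise by $\sqrt p\,\|v'\|$, and averaging preserves the integral of $h_\nu$. As $G\geqslant0$, it follows that

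$$
\langle Gv,v\rangle\leqslant\Big(4\varepsilon+2Tp\int_{\mathbb T}h_\nu\Big)\|v\|^2.
$$

Hence $\limsup_\nu\mathcal N_r(h_\nu)\leqslant4\varepsilon$. ∎

**Proposition 3.7.** *If $W$ and $b$ are Riemann integrable, then $(W,b)$ is localizable.*

*Proof.* For a real Riemann integrable function $f$, the continuous functions

$$
\sup_y\big(f(y)-\nu\operatorname{dist}(\cdot,y)\big)\qquad\text{and}\qquad\inf_y\big(f(y)+\nu\operatorname{dist}(\cdot,y)\big)
$$

converge monotonically to $f$ almost everywhere, from above and from below. Apply this to the real and imaginary parts of the entries of $W$ and $b$. We obtain uniformly bounded continuous functions $W_\nu$ and $b_\nu=b_\nu^*$, and a sequence $(h_\nu)$ as in Lemma 3.6, such that $|W-W_\nu|\leqslant h_\nu$ and $|b-b_\nu|\leqslant h_\nu$.

Fix an admissible pair. Let $A:=D|-i\nabla+\theta|^2$, and let $U$ and $U_\nu$ be the groups associated with $W$ and $W_\nu$. The constants below do not depend on the pair or on $\nu$. With $\varepsilon_\nu^2:=\|h_\nu\|_\infty\,\mathcal N_N(h_\nu)\to0$, we have

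$$
\|(h_\nu)_\Lambda e^{-itA}v\|_{L^2(0,T;\mathcal H)}\leqslant\varepsilon_\nu\|v\|.
$$

The formula $U(t)v=e^{-itA}v-i\int_0^te^{-i(t-s)A}W_\Lambda U(s)v\,ds$ and Minkowski's inequality then give

$$
\|(h_\nu)_\Lambda U(t)v\|_{L^2(0,T;\mathcal H)}\leqslant C\varepsilon_\nu\|v\|.
\tag{3.5}
$$

Next,

$$
(U-U_\nu)(t)v=-i\int_0^tU_\nu(t-s)(W-W_\nu)_\Lambda U(s)v\,ds,
$$

so (2.1) and (3.5) yield $\|(U-U_\nu)(t)\|\leqslant C\varepsilon_\nu$ on $[0,T]$. Finally,

$$
G_{\Lambda,\theta}[W,b]-G_{\Lambda,\theta}[W_\nu,b_\nu]=\int_0^T\Big(U^*(b-b_\nu)_\Lambda U+(U-U_\nu)^*(b_\nu)_\Lambda U+U_\nu^*(b_\nu)_\Lambda(U-U_\nu)\Big)dt
$$

has norm at most $C\varepsilon_\nu$. We conclude with Lemma 3.4. ∎

## 4. Proof of Theorem 1.1

We return to $W=V^*$ and $b=BB^*\geqslant0$. Assertion 2 clearly implies Assertion 1.

### 4.1. Necessary condition

Assume Assertion 1, so that $G_{L,0}(T)\geqslant c>0$ for some $T$. By (2.3), $G_{L,k}\geqslant c$ for all $k\in L$. The second part of Lemma 3.2 and Proposition 3.3 give $G_{\Lambda,\theta}\geqslant c$ for every admissible pair.

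If $H_{\Lambda,\theta}\varphi=\lambda\varphi$ and $b_\Lambda\varphi=0$, then $G_{\Lambda,\theta}\varphi=0$, and so $\varphi=0$. This is Assertion 3.

### 4.2. Sufficient condition

Consider the following property, which is empty for $r=-1$:

$(\mathcal P_r)$ For every $T>0$, there is $c>0$ such that $G_{\Lambda,\theta}(T)\geqslant c$ for all admissible pairs of rank at most $r$.

**Proposition 4.1.** *Assume $(\mathcal P_{r-1})$ and let $T>0$.*

1. *There are $c>0$ and a finite set $\mathcal F$ such that $G_{\Lambda,\theta}(T)\geqslant c$ for all pairs of rank $r$ with $\Lambda\notin\mathcal F$.*
2. *Let $\Lambda$ be primitive of rank $r$, and assume that (1.4) holds for all $\theta\in\Theta_\Lambda$. Then there is $c_\Lambda>0$ such that $G_{\Lambda,\theta}(T)\geqslant c_\Lambda$ for all $\theta\in\Theta_\Lambda$.*

*Proof.* Propositions 3.7 and 3.5 give the first assertion. They also give, for every $T>0$, constants $c,\rho>0$ such that all pairs of rank $r$ satisfy

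$$
\langle G_{\Lambda,\theta}(T)v,v\rangle\geqslant c\|v\|^2\qquad\text{if }\widehat v(k)=0\text{ for }|k+\theta|\leqslant\rho.
\tag{4.1}
$$

We prove the second assertion in two steps, using the compactness–uniqueness argument of [7].

**Step 1: the Gramians are injective.** Fix $\theta\in\Theta_\Lambda$. Since $b_\Lambda\geqslant0$,

$$
X_s:=\ker G_{\Lambda,\theta}(s)=\{v:\ b_\Lambda U_{\Lambda,\theta}(t)v=0\text{ for }0\leqslant t\leqslant s\}.
$$

These spaces are nonincreasing in $s>0$, and they are finite-dimensional by (4.1). Hence $X_{s_1}=X_{s_2}$ for some $0<s_1<s_2\leqslant T$. For $0\leqslant t\leqslant s_2-s_1$, we have

$$
U_{\Lambda,\theta}(t)X_{s_2}\subseteq X_{s_1}=X_{s_2}.
$$

Thus $X_{s_2}$ is a finite-dimensional invariant space of the semigroup. If it were nonzero, it would contain an eigenvector $\varphi$ of $H_{\Lambda,\theta}$, with $b_\Lambda\varphi=0$. This is excluded by (1.4). Therefore $X_T\subseteq X_{s_2}=\{0\}$.

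**Step 2: the lower bound is uniform.** Suppose that $\theta_j\in\Theta_\Lambda$, $\|v_j\|=1$ and $\langle G_{\Lambda,\theta_j}v_j,v_j\rangle\to0$. By (2.3) and the compactness of $\Theta_\Lambda/\Lambda$, we may assume that $\theta_j\to\theta\in\Theta_\Lambda$. We may also assume that $v_j\rightharpoonup v$.

The free groups converge strongly, uniformly on bounded time intervals. By Duhamel's formula, $U_{\Lambda,\theta_j}(t)^*\to U_{\Lambda,\theta}(t)^*$ strongly. Hence, for each $t$,

$$
b_\Lambda^{1/2}U_{\Lambda,\theta_j}(t)v_j\rightharpoonup b_\Lambda^{1/2}U_{\Lambda,\theta}(t)v.
$$

Fatou's lemma gives $\langle G_{\Lambda,\theta}v,v\rangle=0$, so $v=0$ by Step 1. The part of $v_j$ with frequencies $|k|\leqslant\rho+\sup_j|\theta_j|$ therefore tends to zero in norm. Now (4.1) gives $\liminf_j\langle G_{\Lambda,\theta_j}v_j,v_j\rangle\geqslant c$, a contradiction. ∎

Under Assertion 3, Proposition 4.1 shows that $(\mathcal P_{r-1})$ implies $(\mathcal P_r)$ for $0\leqslant r\leqslant N$. Property $(\mathcal P_N)$ and Proposition 2.1 give Assertion 2. Theorem 1.1 is proved. ∎

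## 5. Proof of Theorem 1.2

After shrinking $\omega$, we may assume that it is a ball.

**Case of a torus.** We check (1.4) by a positivity argument, as is done for parabolic cascades in [14]. Let $(\Lambda,\theta)$ be admissible, and suppose that $\varphi\neq0$ satisfies $H_{\Lambda,\theta}\varphi=\lambda\varphi$ and $b_\Lambda\varphi=0$. Since $(\mathbf 1_\omega)_\Lambda>0$ in $\omega$, we have $\varphi_1=0$ in $\omega$.

Let $p$ be the largest index with $\varphi_p\ne0$, and consider the self-adjoint scalar operator $h:=|-i\nabla+\theta|^2+(V_{11})_\Lambda$. The matrix $W_\Lambda$ is upper triangular, so $h\varphi_p=\lambda\varphi_p$. Thus $\lambda$ is real and, by unique continuation, $\varphi_p$ does not vanish on any nonempty open set. In particular $p\geqslant2$.

The equation of index $p-1$ reads

$$
(h-\lambda)\varphi_{p-1}=-(q_{p-1})_\Lambda\,\varphi_p.
$$

Its scalar product with $\varphi_p$ gives $\int_{\mathbb T}(q_{p-1})_\Lambda|\varphi_p|^2=0$. The function $q_{p-1}$ is nonzero at one of its points of continuity. Hence $(q_{p-1})_\Lambda$ has constant sign and is nonzero on a ball. So $\varphi_p$ vanishes on this ball, a contradiction.

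Theorem 1.1 now gives controllability at every time. By (2.2) and Proposition 2.1, controllability at time $1$ persists for $\|V'-V\|_\infty<\eta$. Theorem 1.1 extends it to all times.

**Case of a box.** Extend the potential by even reflections to the torus $\mathbb R^N/\prod_j2a_j\mathbb Z$. Extend $y^0$ and $y^1$ by odd reflections in the Dirichlet case, and by even reflections in the Neumann case. The previous case gives a control $u$ supported in $\omega$.

Let $\mathcal S$ be the orthogonal projection onto the functions with the chosen parity in each variable. It commutes with the uncontrolled equation and fixes the extended data. Therefore $\mathcal Sy$ joins $y^0$ to $y^1$. Its restriction to $\Omega$ solves the problem in the box, with the control $(\mathcal Su)|_\Omega=2^{-N}u$. ∎

## 6. Proof of Theorem 1.3

Let $\mathcal U_r$ be the set of $V\in\mathcal V$ for which (1.4) holds for all pairs of rank at most $r$, with $\mathcal U_{-1}:=\mathcal V$. By Proposition 4.1, membership in $\mathcal U_r$ is equivalent to $(\mathcal P_r)$, and also to the same uniform bound at the single time $T=1$. Hence $\mathcal U_r$ is open, by (2.2). In view of Theorem 1.1, it remains to show that $\mathcal U_r$ is dense in $\mathcal U_{r-1}$.

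We remove finitely many obstructions one at a time, by small local modifications of the coupling that preserve the bounds already obtained. A device of this kind is used in [12, Sect. 3.2] for a one-dimensional parabolic system.

**Lemma 6.1.** *Let $\Lambda$ be primitive. The potentials for which (1.4) holds for all $\theta\in\Theta_\Lambda$ are dense in $\mathcal V$.*

*Proof.* We perturb $W=V^*$. A nonzero polynomial in the entries of a complex matrix cannot vanish on a nonempty open set of Hermitian matrices. All the choices below can therefore be made Hermitian when $W$ is.

**Case 1: $\Lambda\ne L$.** Fix $x_0\in\omega$. Choose a block-diagonal matrix $W_0$, close to $W_\Lambda(x_0)$, such that for every $\delta\in\sigma(D)$,

$$
\big(z\in\operatorname{Ran}P_\delta,\quad B_0^*W_0^jz=0\text{ for all }j\geqslant0\big)\ \Longrightarrow\ z=0.
\tag{6.1}
$$

This is possible because $P_\delta B_0\neq0$, so that the Kalman determinant of each block is a nonzero polynomial.

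Let $\chi:\mathbb T\to[0,1]$ be continuous and $K_\Lambda$-invariant, equal to $1$ near $x_0$, and supported in a small neighbourhood of $x_0+K_\Lambda$. Then $W':=W+\chi(W_0-W_\Lambda)$ is uniformly close to $W$, and $W'_\Lambda=W_0$ near $x_0$.

Suppose that $\varphi$ satisfies the hypotheses of (1.4) for $W'$. Since

$$
b_\Lambda=(\mathbf 1_\omega)_\Lambda\sum_\delta P_\delta B_0B_0^*P_\delta,
$$

each function $\psi:=e^{i\theta\cdot x}P_\delta\varphi$ satisfies $B_0^*\psi=0$ and $\delta\Delta\psi=(W_0-\lambda)\psi$ near $x_0$. Applying $\Delta$ repeatedly gives $B_0^*W_0^j\psi=0$ there for all $j$. By (6.1), $\varphi$ vanishes near $x_0$, and hence everywhere.

**Case 2: $\Lambda=L$.** By conjugation, it suffices to consider $\theta=0$. For a matrix $X$, let $p(X,\lambda)$ be the determinant with rows

$$
B_0^*\big(D^{-1}(X-\lambda)\big)^j,\qquad0\leqslant j<n.
$$

The polynomial $p(\cdot,0)$ is nonzero. Fix two distinct points $x_1,x_2\in\omega$, and choose $W_1,W_2$ close to $W(x_1),W(x_2)$ with $p(W_1,0)\,p(W_2,0)\neq0$. Since $p(W_2+sI,\lambda)=p(W_2,\lambda-s)$, a small real shift of $W_2$ ensures that $p(W_1,\cdot)$ and $p(W_2,\cdot)$ have no common root. Using cut-off functions, choose $W'$ close to $W$ and equal to $W_a$ near $x_a$, for $a=1,2$.

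Suppose that $\varphi$ satisfies the hypotheses of (1.4) for $W'$, and choose $a$ with $p(W_a,\lambda)\ne0$. Near $x_a$ we have $B_0^*\varphi=0$ and $\Delta\varphi=D^{-1}(W_a-\lambda)\varphi$. Applying $\Delta$ repeatedly shows that $\varphi=0$ near $x_a$, and hence everywhere. ∎

*Proof of Theorem 1.3.* Let $V\in\mathcal U_{r-1}$. By the first part of Proposition 4.1 and by (2.2), there are a neighbourhood $\mathcal U\subseteq\mathcal U_{r-1}$ of $V$ and subgroups $\Lambda_1,\dots,\Lambda_p$ of rank $r$ such that, throughout $\mathcal U$, Condition (1.4) holds for all the other primitive subgroups of rank $r$.

For each $j$, consider the potentials in $\mathcal U$ that satisfy (1.4) for $\Lambda_j$ and all $\theta\in\Theta_{\Lambda_j}$. They form a dense subset of $\mathcal U$, by Lemma 6.1. This subset is open, by the second part of Proposition 4.1 and by (2.2). The intersection of these $p$ subsets is dense in $\mathcal U$ and contained in $\mathcal U_r$. ∎

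## 7. Proof of Theorem 1.4

Let $I:=(-\frac12,\frac12)$. Choose smooth real functions $q_+$ and $q_-$, vanishing on $I$, with

$$
q_\pm(x+\pi)=\pm q_\pm(x),\qquad q_+\geqslant0,\qquad|\widehat{q_-}(1)|=\widehat{q_+}(0)>0.
$$

Set $q:=q_++q_-$. Its even Fourier coefficients are those of the nonnegative continuous function $q_+$, and its odd ones are those of $q_-$. Thus

$$
|\widehat q(1)|=\widehat q(0)>0,\qquad|\widehat q(\ell)|<\widehat q(0)\quad\text{for even }\ell\ne0.
\tag{7.1}
$$

For $s\in\mathbb R$, set $h_s:=(-i\partial_x+s)^2$ and consider the following problem for $2\pi$-periodic functions:

$$
(h_s-\lambda)\varphi_1=-q\varphi_2,\qquad(h_s-\lambda)\varphi_2=0,\qquad\varphi_1=0\text{ in }I.
\tag{7.2}
$$

**Lemma 7.1.** *Problem (7.2) has a nonzero solution for some $\lambda\in\mathbb C$ if and only if $s\in\frac12+\mathbb Z$.*

*Proof.* For a nonzero solution we have $\varphi_2\ne0$, by uniqueness for ordinary differential equations. Then $\lambda$ is real and $q\varphi_2$ is orthogonal to $\ker(h_s-\lambda)$. The compression of $q$ to this eigenspace is therefore singular.

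If the eigenspace has dimension one, this compression is $\widehat q(0)\neq0$. Otherwise $2s\in\mathbb Z$, and its determinant is $\widehat q(0)^2-|\widehat q(\ell)|^2$ for an integer $\ell\ne0$ with the parity of $2s$. By (7.1), $2s$ must be odd.

Conversely, it suffices to treat $s=\frac12$. By (7.1), there is a nonzero $\psi\in\operatorname{span}(e^{ix/2},e^{-ix/2})$ such that $\int_0^{2\pi}q\psi e^{\pm ix/2}\,dx=0$. The function

$$
\zeta(x):=2\int_0^x\sin\Big(\frac{x-x'}2\Big)q(x')\psi(x')\,dx'
$$

solves $-\zeta''-\frac14\zeta=-q\psi$. It vanishes on $[0,\frac12)$ and on $(2\pi-\frac12,2\pi]$. Hence $(\varphi_1,\varphi_2):=e^{-ix/2}(\zeta,\psi)$ extends to a periodic solution of (7.2) with $\lambda=\frac14$. ∎

*Proof of Theorem 1.4.* Let $\alpha$ be zero or irrational, and set $\Lambda_1:=\mathbb Z(1,0)$. We examine all the primitive subgroups.

* If $\Lambda\notin\{\Lambda_1,L\}$, then $q_\Lambda=\widehat q(0)>0$, and (1.4) holds by the argument of Section 5.
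* If $\Lambda=L$, we may take $\theta=0$. Write $\varphi=\sum_{j\in\mathbb Z}e^{ij(\alpha x_1+x_2)}\varphi^j(x_1)$. Under the hypotheses of (1.4), each $\varphi^j$ solves (7.2) with $s=j\alpha$ and with $\lambda-j^2$ in place of $\lambda$. Since $j\alpha\notin\frac12+\mathbb Z$, we obtain $\varphi=0$.
* If $\Lambda=\Lambda_1$, then $\theta=(s,0)$ with $s\in\overline{\mathbb Z+\alpha\mathbb Z}$, and the hypotheses of (1.4) are exactly (7.2). This closure is $\mathbb Z$ if $\alpha=0$, and $\mathbb R$ if $\alpha$ is irrational.

By Lemma 7.1, all the tests hold when $\alpha=0$, whereas the test for $(\Lambda_1,(\frac12,0))$ fails when $\alpha$ is irrational. We conclude with Theorem 1.1. ∎

## 8. Comments and open problems

The necessity of (1.4) was proved for all bounded measurable coefficients. In the proof of sufficiency, Riemann integrability is used only in Proposition 3.7. Theorem 1.1 therefore holds for all bounded coefficients that are localizable for every $T$.

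Our argument relies on compactness and gives no estimate of the control cost as $T\to0$. It would be interesting to know how this cost depends on the length of the cascade in Theorem 1.2.

First order couplings are not covered, because the expansion used in Lemma 3.4 is then no longer uniform in the frequency. Finally, we do not know whether, on a general compact manifold, System (1.2) is controllable in every time as soon as the scalar equation is controllable in every time from each of $\omega$ and $\mathcal O$.
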